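\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Xp}{\boldsymbol X}
\newcommand{\Yp}{\boldsymbol Y}
\newcommand{\IND}{\mathbb I}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\begin{document}

\title{Testing for Causality with an Arbitrary Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests for the causal influence of a discrete process $\{X_n\}$ on a process $\{Y_n\}$, when $\{Y_n\}$ is the output of an unknown channel with finite memory and nothing is assumed about $\{X_n\}$. The input may be nonstationary and may react to past outputs. The usual $\chi^2$ test is then invalid. Let $K$ be the number of contexts of the channel, and $G$ the number of contexts formed by the output alone. The number of observations needed to detect an influence of size $\epsilon$ in total variation is shown to be of order $K/\epsilon+(K^{2/3}+G)/\epsilon^2$. This holds up to constants for any fixed memory length and output alphabet, and up to powers of $\log K$ as the memory grows. In terms of directed information, feedback can conceal about $K^{2/3}+G$ nats of a weak influence, and no more. This threshold differs both from the order $\sqrt K$ suggested by the $\chi^2$ law and from the order $K$ needed to learn the channel. It is achieved by an explicit test, which runs in linear time and has guaranteed level at every sample size.
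\end{abstract}

\section{Introduction}

{\bf Directed information and the $\chi^2$ test.}
Let $\Xp=\{X_n\}$ and $\Yp=\{Y_n\}$ take values in alphabets of sizes $m$ and $\ell$. Following Granger \cite{granger}, we say that $\Xp$ has no causal influence on $\Yp$ if the past and present of $\Xp$ do not help in predicting $\Yp$ from its own past. Directed information \cite{massey} measures how far this property fails.

Kontoyiannis and Skoularidou \cite{KS} built a test on this measure. Suppose the pair is a Markov chain of order $k$ with positive transitions, and write
\begin{equation}\label{eq:KG}
K=m^{k+1}\ell^k,\qquad G=\ell^k.
\end{equation}
They proved that $2n$ times the plug-in estimate of $I(Y_0;X_{-k}^0|Y_{-k}^{-1})$ is the likelihood ratio statistic for non-causality. Its null distribution tends to a $\chi^2$ law with $(K-G)(\ell-1)$ degrees of freedom. For fixed $\ell$ that law fluctuates on the scale $\sqrt K$. This suggests that an influence becomes visible after about $\sqrt K$ nats have been transferred, long before the $K$ transition distributions can be learned.

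\bigskip\noindent
{\bf Feedback and causality testing.}
Non-causality is a property of the mechanism that produces $\Yp$. Yet the test just described also needs a model for $\Xp$. Such a model is hard to defend when $\Xp$ is a policy instrument, an adaptive stimulus, or the activity of a neuron in a large network.

The model matters. Take $m=\ell=2$ and $k=0$, and let $\Yp$ consist of fair coin tosses. Let the input equal 1 until the first time $s$ at which the number of heads differs from $s/2$ by more than $a\sqrt s$, and 0 afterwards. The law of the iterated logarithm makes $s$ finite. By Pinsker's inequality, the lower limit of the likelihood ratio statistic is then at least $4a^2$. So the $\chi^2$ test can be made to reject a true null hypothesis with probability tending to one. This is the familiar effect of optional stopping \cite{robbins}.

Feedback can also hide an influence that is present. Here is an informal example, which is not used in the proofs. Let the output be $\pm1$ with mean $\eta(\sigma-x)$, where $x\in[-1,1]$ is the input and $\sigma$ is an unknown sign. A regulator that sets $x$ equal to the posterior mean of $\sigma$ makes the output look exactly like coin tosses. The channel remains active for about $\eta^{-2}$ steps, which amounts to one nat. If only $M$ input levels are available, about $M^{-2}$ nats leak out. With $m$ input symbols one can run $m/M$ such experiments, and the total leak stays bounded when $M=m^{1/3}$. Thus about $m^{2/3}$ nats remain invisible.

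The question we address is how much data a causality test needs if it must work for every input.

\bigskip\noindent
{\bf Main results.}
We assume only that the law of $Y_t$, given everything observed so far, depends on the context $(X_{t-k}^t,Y_{t-k}^{t-1})$ through a fixed, unknown channel. Theorem~\ref{thm:TV} shows that the number of observations required to detect an average influence $\epsilon$ in total variation is
\begin{equation}\label{eq:Psi}
\Psi=\frac K\epsilon+\frac{K^{2/3}+G}{\epsilon^2}.
\end{equation}
The upper and lower bounds agree up to a factor that depends only on $\ell$ and $k$, and is polynomial in $k\le\log_2K$. For small $\epsilon$, feedback therefore moves the exponent of $K$ from $1/2$ to $2/3$, but not to 1. It also makes every parameter of the null hypothesis cost as much as if it had to be estimated.

Theorem~\ref{thm:DI} gives the answer in units of information. If the input can change the output distribution by at most $\eta$, then the smallest total directed information that can always be detected is, up to logarithmic factors,
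\begin{equation}\label{eq:nats}
K\eta+K^{2/3}+G.
\end{equation}

The test that attains these bounds is described in Section~\ref{s:test}. It bets against the null hypothesis using forecasts that are deliberately noisy, and whose accumulated errors are deterministically small. The inputs that give the matching converse are described in Section~\ref{s:hide}. The proofs are in the Appendix.

\bigskip\noindent
{\bf Earlier work.}
Universal estimators of directed information were introduced in \cite{jiao}, and the subject is surveyed in \cite{tsur}. The $\chi^2$ theory of \cite{KS} was extended to include confounding processes in \cite{theo}. Schamberg and Coleman \cite{SC} examined the assumption that $\Yp$ is itself Markov. Santana and Ferreira \cite{SF} obtained concentration bounds for plug-in estimators for stationary chains with unbounded memory. Shi and Shah \cite{SS} test Granger causality by regressing both the outcome and the exposure on the past. All of these results place conditions on the dynamics of $\Xp$.

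Optimal sample sizes are known for independent observations. For $k=0$, fixed $\ell$ and i.i.d.\ inputs, the answer is $m^{1/2}/\epsilon^2+m^{2/3}/\epsilon^{4/3}$ \cite{chan,DK}; conditional versions are studied in \cite{CDKS}. The term $m^{2/3}/\epsilon^{4/3}$ there comes from rarely observed symbols and is negligible for small $\epsilon$. It is unrelated to the term $K^{2/3}/\epsilon^2$ in (\ref{eq:Psi}).

That feedback obstructs inference is classical in control theory \cite{GLS} and in stochastic regression \cite{LW}. Lattimore \cite{lattimore} showed that adaptive covariates impose a dimension-dependent cost on the estimation of a single linear functional. To our knowledge, the testing thresholds (\ref{eq:Psi}) and (\ref{eq:nats}) are new, even for memoryless channels.

\bigskip\noindent
{\bf Different approaches.}
A test that is valid for every input can be obtained by comparing a universal code with the maximized null likelihood \cite{RA,WRB}. It pays the redundancy of the code, which is of order $K\log n$. Our test obtains its validity in the same way, by minimizing a test supermartingale over the null parameters \cite{RGVS}. What is new is the choice of bets, which avoids that payment.

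Several other ingredients are borrowed. Steering forecasts so as to control their accumulated errors is the idea of calibration \cite{FV}. Barrier potentials are used in on-line discrepancy theory \cite{BS}. The null parameters are handled by a recursive least squares identity, as in \cite{LW}. The converse uses a prefix-synchronized code \cite{gilbert} and the acceptance rule of Metropolis et al.\ \cite{metropolis}.

\section{Causal influence}

\subsection{Preliminaries}

Let $A$ and $B$ be alphabets of sizes $m,\ell\ge2$, and let $k\ge0$. We observe $(X_{-k+1}^n,Y_{-k+1}^n)$. The {\em context} and the {\em output context} at time $t$ are
$$C_t=(X_{t-k}^t,Y_{t-k}^{t-1}),\qquad g_t=g(C_t)=Y_{t-k}^{t-1}.$$
They take $K$ and $G$ values, respectively, as in (\ref{eq:KG}). We write $N_c$ for the number of times $1\le t\le n$ with $C_t=c$. Logarithms are natural unless a base is shown, $D$ is relative entropy, and $\|\cdot\|$ is total variation distance.

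A {\em system} consists of a channel $W$ and a law for the observations such that
$$\Pr\{Y_t=y\,|\,X_{-k+1}^t,Y_{-k+1}^{t-1}\}=W(y|C_t),\qquad 1\le t\le n.$$
The initial segment and the conditional laws of the inputs are unrestricted. A system is {\em null} if $W(\cdot|c)$ depends only on $g(c)$. A test has {\em level} $\alpha$ if it rejects with probability at most $\alpha$ under every null system.

An arbitrary input may avoid the contexts in which the channel depends on it. We therefore measure the influence that was actually exerted, by
$$d_n=\min_V\frac1n\sum_{t=1}^n\|W(\cdot|C_t)-V(\cdot|g_t)\|,\qquad
J_n=\min_V\sum_{t=1}^nD\big(W(\cdot|C_t)\,\|\,V(\cdot|g_t)\big).$$
Both minima are over all channels $V$ from $B^k$ to $B$.

The quantity $J_n/n$ is the functional $I(Y_0;X_{-k}^0|Y_{-k}^{-1})$ of \cite{KS}, evaluated with the true channel and the observed context frequencies. We call $J_n$ the {\em realized directed information}. For a stationary ergodic pair, $J_n/n$ converges to that conditional mutual information. The limit is at least the directed information rate $I(\Xp\to\Yp)$, and equals it if $\Yp$ is Markov of order $k$.

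\subsection{The detection threshold}

\begin{theorem}\label{thm:TV}
\begin{itemize}
\item[$(i)$] For each $\alpha\in(0,1)$ there is a constant $C=C(\ell,\alpha)$ with the following property. If $\epsilon\in(0,1]$ and
$$n\ge C\Big(\frac K\epsilon+\frac{K^{2/3}+G\log(K/G)}{\epsilon^2}\Big),$$
then the test of Section~\ref{s:test} with $\nu=n/K$ has level $\alpha$, and under every system
$$\Pr\{\text{the test accepts and }d_n\ge\epsilon\}\le\alpha.$$
\item[$(ii)$] There are $c,\epsilon_0>0$, depending only on $\ell$, such that for every $\epsilon\le\epsilon_0/(k+1)$ there is a sample size
$$n\ge c\Big(\frac K{(k+1)\epsilon}+\frac{K^{2/3}}{(k+1)^{5/3}\epsilon^2}+\frac G{\epsilon^2}\Big)$$
at which every test of level $1/10$ satisfies, under some system,
$$\Pr\{\text{the test accepts and }d_n\ge\epsilon\}\ge2/5.$$
\end{itemize}
\end{theorem}

For $0<\eta\le1$ and $0<\delta\le1/(2\ell)$, let $\mathcal W(\eta,\delta)$ be the class of channels whose entries are all at least $\delta$, and which satisfy $\|W(\cdot|c)-W(\cdot|c')\|\le\eta$ whenever $g(c)=g(c')$.

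\begin{theorem}\label{thm:DI}
\begin{itemize}
\item[$(i)$] The test of Section~\ref{s:test} with $\nu=1/\eta$ has level $\alpha$. There is a constant $C=C(\ell,\alpha,\delta)$ such that, for all $n\ge2$ and every system with $W\in\mathcal W(\eta,\delta)$,
$$\Pr\big\{\text{the test accepts and }J_n\ge C\big(K\eta+(K^{2/3}+G)\log n\big)\big\}\le\alpha.$$
\item[$(ii)$] There are $c,C>0$, depending only on $\ell$, such that the following holds for all $n\ge C(k+1)^2(K/\eta+(K^{2/3}+G)/\eta^2)$. Every test of level $1/10$ satisfies, under some system with $W\in\mathcal W(\eta,\delta)$,
$$\Pr\Big\{\text{the test accepts and }J_n\ge c\Big(\frac{K\eta+K^{2/3}}{k+1}+G\Big)\Big\}\ge2/5.$$
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Let $n^*$ be the least integer such that, for all $n\ge n^*$, some test meets both requirements of Theorem~\ref{thm:TV}$(i)$ with $\alpha=1/10$. Considering the cases $K/G\ge G^2$ and $K/G<G^2$ separately shows that $G\log(K/G)\le C(K^{2/3}+kG)$. Hence, for $\epsilon\le\epsilon_0/(k+1)$,
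$$c\,\Psi/(k+1)^2\le n^*\le C(k+1)\,\Psi,$$
with $\Psi$ as in (\ref{eq:Psi}) and constants depending only on $\ell$. For fixed $k$ and $\ell$, this determines $n^*$ up to a constant, uniformly in $m$ and $\epsilon$. For binary processes it gives $4^k/\epsilon+2^{4k/3}/\epsilon^2$ up to powers of $k$, whereas learning the channel takes order $4^k/\epsilon^2$ observations.

\item Theorem~\ref{thm:DI} separates strong from weak influences. When $\eta$ is of order one, nearly $K$ nats can be hidden, so tests based on universal codes are optimal up to logarithms. When $\eta$ is polynomially small in $K$ and $G$ is polynomially smaller than $K$, the test given here needs polynomially less information.

\item Theorem~\ref{thm:TV}$(i)$ involves no positivity, stationarity or mixing condition, and its test does not depend on $\epsilon$. The proof uses only that $C_t$ is known before $Y_t$ and that $g_t$ is a function of $C_t$. It therefore also applies to context trees, and to conditioning on an arbitrary observed side process, with $K$ and $G$ counting the corresponding contexts.

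\item We have not determined the optimal dependence on $\ell$, or the exact powers of $k$ and $\log n$. Numerical constants are chosen for ease of verification.
\end{enumerate}

\section{Detecting and hiding causal influence}

\subsection{A hypothesis test for causal influence}\label{s:test}

Fix $\nu\ge1$ and a letter $y\in B$, and let $Z_t=\IND_{\{Y_t=y\}}$. Suppose that time $t$ is the $j_t$-th visit to the context $C_t$. We say that this visit belongs to {\em epoch} $i_t=\lfloor\log_2j_t\rfloor$ of that context, and we give it a weight and a radius,
$$w_t=\min\{1,2^{i_t}/\nu\},\qquad r_t=\max\{100,\,2^{i_t/2}K^{-1/6}\}.$$

Let $\bar z_t$ be the average of $Z_s$ over all earlier visits $s$ to $C_t$, or 0 if there are none. Define recursively the {\em forecast}
\begin{equation}\label{eq:forecast}
p_t=\bar z_t+\frac{200\,b_t}{r_t^2-b_t^2},
\end{equation}
where the {\em balance} $b_t$ is the sum of $Z_s-p_s$ over the earlier visits to $C_t$ in the same epoch. We will see that $|b_t|<r_t$ always.

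With $\lambda=K^{-2/3}$, and for $\mu:B^k\to\mathbb R$, let
\begin{equation}\label{eq:T}
T_y(\mu)=\sum_{t=1}^n\Big[\lambda w_t\big(p_t-\mu(g_t)\big)\big(Z_t-\mu(g_t)\big)-\frac{\lambda^2}8w_t^2\big(p_t-\mu(g_t)\big)^2\Big].
\end{equation}
The test rejects if
$$\max_{y\in B}\ \min_\mu\ T_y(\mu)\ \ge\ \log(\ell/\alpha).$$
Since $T_y$ is a sum of convex quadratics in the separate variables $\mu(g)$, the statistic can be updated with $O(\ell)$ arithmetic operations per observation.

Its power is governed by the quantities
$$\Lambda_y=\min_\mu\sum_cN_c\min\{1,N_c/\nu\}\big(W(y|c)-\mu(g(c))\big)^2.$$

\begin{proposition}\label{prop:test}
\begin{itemize}
\item[$(i)$] The test has level $\alpha$. For fixed $\nu$, this remains true if it is applied after every observation and stopped at the first rejection.
\item[$(ii)$] There is a constant $C=C(\ell,\alpha)$ such that, under every system, the probability that the test accepts while
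$$\max_y\Lambda_y\ge C\Big[\frac K\nu+K^{2/3}\log\Big(2+\frac n{K\nu}\Big)+G\log\Big(2+\frac n{G\nu}\Big)\Big]$$
is at most $\alpha$.
\end{itemize}
\end{proposition}

The choice of radius has a simple explanation. The forecast (\ref{eq:forecast}) responds mainly to the last $r_t^2$ visits, so it effectively cuts the record of each context into some number $q$ of pieces. The null fluctuations are then of order $\sqrt{Kq}$. An input that abandons contexts at well-chosen moments can distort only the last piece of each record, which removes about $K/q$ nats of evidence. The two effects balance at $q=K^{1/3}$. The pole in (\ref{eq:forecast}) prevents the input from gaining by waiting for an unusually large balance.

\subsection{Inputs that hide causal influence}\label{s:hide}

Let $\chi:B\to\{0,\pm1\}$ equal $1$ at one letter, $-1$ at another, and $0$ elsewhere. We consider channels of the form
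\begin{equation}\label{eq:family}
W(y|c)=\frac{1+\theta(c)\chi(y)}\ell,\qquad|\theta(c)|\le\eta.
\end{equation}
Call two times $s,t$ a {\em discordant pair} if $g_s=g_t$ and $|\theta(C_s)-\theta(C_t)|\ge\eta$. The two output distributions are then at distance at least $\eta/\ell$. By the triangle inequality and Pinsker's inequality, $N$ disjoint discordant pairs force
\begin{equation}\label{eq:pairs}
nd_n\ge N\eta/\ell,\qquad J_n\ge N\eta^2/\ell^2.
\end{equation}

We say that {\em $N$ pairs can be hidden} in $n$ observations if there is a mixture of systems with channels (\ref{eq:family}) that has two properties. First, with probability at least $3/4$ there are at least $N$ disjoint discordant pairs. Second, the law of the observations is within total variation distance $1/4$ of a mixture of null systems.

\begin{proposition}\label{prop:hide}
There are absolute constants $c>0$ and $\eta_0\in(0,1/2]$ such that:
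\begin{itemize}
\item[$(i)$] If $\eta\le\eta_0$, there is an integer $N$ with
$$c\Big(\frac K{(k+1)\eta}+\frac{K^{2/3}}{(k+1)^{2/3}\eta^2}\Big)\le N\le\frac K\eta+\frac{K^{2/3}}{\eta^2}$$
such that $N/4$ pairs can be hidden in any $n\ge(k+1)N$ observations.
\item[$(ii)$] If $\eta\le\eta_0/(k+1)$, there is an integer $N$ with $cG/\eta^2\le N\le G/\eta^2$ such that $N/2$ pairs can be hidden in any $n\ge2N$ observations.
\end{itemize}
\end{proposition}

In $(i)$, the input retires contexts at random, in such a way that the survival of a context cancels the evidence gathered about it. In $(ii)$, it switches between two opposite effects by a rule that preserves the posterior distribution of the effect in use.

\appendix
\section{Appendix}

We use two standard facts. Hoeffding's lemma states that $Ee^{a(Z-EZ)}\le e^{a^2/8}$ for a random variable $Z\in[0,1]$. Ville's inequality states that a nonnegative supermartingale starting at 1 ever reaches $1/\alpha$ with probability at most $\alpha$. A quantity indexed by $t$ is called {\em predictable} if it is determined by $(X_{-k+1}^t,Y_{-k+1}^{t-1})$. In particular $w_t,r_t,b_t$ and $p_t$ are predictable.

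\subsection{Proof of Theorems \ref{thm:TV} and \ref{thm:DI}}

The statements about level are Proposition~\ref{prop:test}$(i)$. Let $\bar V(\cdot|g)$ be the average of $W(\cdot|C_t)$ over the times with $g_t=g$.

For Theorem~\ref{thm:TV}$(i)$, put $\epsilon_y=\min_\mu n^{-1}\sum_t|W(y|C_t)-\mu(g_t)|$. The absolute deviation about a mean is at most twice that about any other point. Taking $V=\bar V$ therefore gives $d_n\le\sum_y\epsilon_y$. So if $d_n\ge\epsilon$, then $\epsilon_y\ge\epsilon/\ell$ for some $y$. With $\nu=n/K\ge1$, the Cauchy--Schwarz inequality gives
$$(n\epsilon_y)^2\le\Lambda_y\sum_c\max\{N_c,\nu\}\le2n\Lambda_y.$$
Thus $\Lambda_y\ge n\epsilon^2/(2\ell^2)$. The bracket in Proposition~\ref{prop:test}$(ii)$ equals $K^2/n+K^{2/3}\log3+G\log(2+K/G)$. Since $K/G\ge2$, the claim follows.

For Theorem~\ref{thm:DI}$(i)$, bound relative entropy by $\chi^2$ divergence and use $\bar V\ge\delta$:
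$$J_n\le\frac1\delta\sum_y\min_\mu\sum_cN_c\big(W(y|c)-\mu(g(c))\big)^2.$$
In the definition of $\Lambda_y$, the minimizing $\mu(g)$ may be taken between the smallest and the largest of the values $W(y|c)$ with $g(c)=g$. Each difference is then at most $\eta$ in absolute value. Since $N_c\min\{1,N_c/\nu\}\ge N_c-\nu$ and $\nu=1/\eta$, we obtain $\max_y\Lambda_y\ge\delta J_n/\ell-K\eta$. Now apply Proposition~\ref{prop:test}$(ii)$.

For the converses, suppose that some number of pairs can be hidden. A test of level $1/10$ accepts with probability at least $9/10-1/4$ under the hiding mixture. So with probability at least $2/5$ it accepts while the pairs are present, and the same holds under at least one system in the mixture.

To obtain Theorem~\ref{thm:TV}$(ii)$, apply Proposition~\ref{prop:hide}$(i)$ with $\eta=4\ell(k+1)\epsilon$ and $n=(k+1)N$, or Proposition~\ref{prop:hide}$(ii)$ with $\eta=4\ell\epsilon$ and $n=2N$. In both cases (\ref{eq:pairs}) gives $d_n\ge\epsilon$. Take the larger of the two sample sizes.

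To obtain Theorem~\ref{thm:DI}$(ii)$, apply the two parts with amplitudes $\min\{\eta,\eta_0\}$ and $\min\{\eta,\eta_0/(k+1)\}$. The channels belong to $\mathcal W(\eta,\delta)$, and $n$ is large enough for both parts. By (\ref{eq:pairs}), they give $J_n\ge c(K\eta+K^{2/3})/(k+1)$ and $J_n\ge cG$, respectively. Take the larger of the two. \qed

\subsection{Proof of Proposition \ref{prop:test}}

Fix $y$. Write $\theta_c=W(y|c)$, $\theta_t=\theta_{C_t}$ and $\xi_t=Z_t-\theta_t$. In this proof $C$ denotes absolute constants, unless stated otherwise.

We first check that the forecasts are well defined. Let $\phi_r(b)=-\log(1-b^2/r^2)$, so that
$$\phi_r'(b)=\frac1{r-b}-\frac1{r+b},\qquad p_t=\bar z_t+100\,\phi_{r_t}'(b_t).$$
Within an epoch, the balance moves from $b$ to
$$b^+=b+(Z_t-\bar z_t)-100\,\phi_r'(b),\qquad\text{where }|Z_t-\bar z_t|\le1.$$
We claim that always
\begin{equation}\label{eq:confine}
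|b|\le r-25,\qquad|b^+-b|\le5.
\end{equation}
Each epoch starts with $b=0$. Suppose $u=r-|b|\ge25$. Then $100|\phi_r'(b)|\le100/u\le4$, which gives the second bound. If $u>50$, the first bound clearly persists. If $u\le50$, then $|b|\ge50$ and $100|\phi_r'(b)|\ge2-100/r\ge1$, so $|b^+|\le|b|$. This proves (\ref{eq:confine}).

\subsubsection{Proof of $(i)$}

Under a null system, $\theta_t=\mu_0(g_t)$ for some fixed $\mu_0$. By Hoeffding's lemma, $\exp T_y(\mu_0)$ is a supermartingale in $n$, starting at 1. Since $\min_\mu T_y(\mu)\le T_y(\mu_0)$, Ville's inequality and a union bound over $y$ give the result. \qed

\subsubsection{Proof of $(ii)$}

{\em Step 1: A decomposition.}
Given $\mu$, let $\Delta_c=\theta_c-\mu(g(c))$, and define
$$s_c=\sum_{t:C_t=c}w_t,\qquad\beta_c=\sum_{t:C_t=c}w_t(Z_t-p_t),\qquad S(\mu)=\sum_cs_c\Delta_c^2,$$
$$H(\mu)=\sum_tw_t\Delta_{C_t}\xi_t,\qquad U=\sum_tw_t(p_t-\theta_t)\xi_t,\qquad Q=\sum_tw_t^2(p_t-\theta_t)^2.$$
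Sums over $c$ in this step are over visited contexts. With $\Delta=\Delta_{C_t}$, we have the identity
$$\big(p_t-\mu(g_t)\big)\big(Z_t-\mu(g_t)\big)=(p_t-\theta_t)\xi_t+\Delta^2+2\Delta\xi_t-\Delta(Z_t-p_t).$$
Also $\sum_tw_t^2(p_t-\mu(g_t))^2\le2Q+2S(\mu)$ and $|\Delta_c\beta_c|\le s_c\Delta_c^2/8+2\beta_c^2/s_c$. Since $\lambda\le1$, it follows that for every $\mu$,
\begin{equation}\label{eq:decomp}
\frac{T_y(\mu)}\lambda\ge\frac{S(\mu)}8+\Big[U-\frac{\lambda Q}4\Big]+\frac12\big[S(\mu)+4H(\mu)\big]-2\sum_c\frac{\beta_c^2}{s_c}.
\end{equation}

The weight of the $j$-th visit lies between $\frac12\min\{1,j/\nu\}$ and $\min\{1,j/\nu\}$. So the first $j$ visits to a context have total weight at least
\begin{equation}\label{eq:weight}
\tfrac14\,j\min\{1,j/\nu\}.
\end{equation}
In particular, $S(\mu)\ge\Lambda_y/4$. We bound the other three terms of (\ref{eq:decomp}) in turn.

\medskip\noindent
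{\em Step 2: The balances.}
Let $\omega_i=\min\{1,2^i/\nu\}$ be the weight in epoch $i$, and let $\omega=\min\{1,N_c/\nu\}$. If $2^i\le N_c$, then $\omega_i\le\omega$ and $\omega_i\le(\omega2^i/\nu)^{1/2}$. By (\ref{eq:confine}),
$$|\beta_c|\le\sum_{i:2^i\le N_c}\omega_i\big(100+2^{i/2}K^{-1/6}\big)\le C(\omega N_c)^{1/2}\big(\nu^{-1/2}+K^{-1/6}\big).$$
Since $s_c\ge\omega N_c/4$ by (\ref{eq:weight}), on every sample path
\begin{equation}\label{eq:beta}
\sum_c\beta_c^2/s_c\le C\big(K/\nu+K^{2/3}\big).
\end{equation}

\medskip\noindent
{\em Step 3: The forecast errors.}
Put $\Gamma=\log(2+n/(K\nu))$. We show that
\begin{equation}\label{eq:Q}
EQ\le CK^{4/3}\Gamma.
\end{equation}
Direct calculation gives
$$\phi_r''(b)=\frac1{(r-b)^2}+\frac1{(r+b)^2}=\phi_r'(b)^2+\frac2{r^2-b^2}\le\frac32\phi_r'(b)^2+\frac2{r^2}.$$
By (\ref{eq:confine}), $\phi_r''\le2\phi_r''(b)$ on the interval between $b$ and $b^+$. Taylor's theorem therefore yields
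$$\phi_r(b^+)-\phi_r(b)\le\phi_r'(b)(Z_t-\bar z_t)-100\,\phi_r'(b)^2+25\,\phi_r''(b).$$
Let $e_t=\theta_t-\bar z_t$, the conditional mean of $Z_t-\bar z_t$. Using $\phi_r'(b)e_t\le\phi_r'(b)^2/2+e_t^2/2$, the conditional mean of the right side is at most
$$-62\,\phi_r'(b)^2+e_t^2/2+50/r^2.$$
Consider the sum of $w^2\phi_r(b)$ over all contexts and epochs, each with its own weight, radius and current balance. This sum starts at zero and is nonnegative, and only one of its terms changes at each time. Hence
$$62\,E\sum_tw_t^2\phi_{r_t}'(b_t)^2\le E\sum_tw_t^2\big(e_t^2/2+50/r_t^2\big).$$
As $p_t-\theta_t=100\,\phi_{r_t}'(b_t)-e_t$, we conclude that
\begin{equation}\label{eq:Q2}
EQ\le C\,E\sum_tw_t^2\big(e_t^2+r_t^{-2}\big).
\end{equation}

At most $K\pi_i$ contexts reach epoch $i$, where $\pi_i=\min\{1,n/(K2^i)\}$. That epoch has at most $2^i$ visits, and its radius satisfies $r^2\ge2^iK^{-1/3}$. Therefore
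$$\sum_tw_t^2r_t^{-2}\le K^{4/3}\sum_i\omega_i^2\pi_i.$$

Next fix $c$ and $j\ge2$, and let $M=\sum_t\xi_t\IND_{\{C_t=c,\,j_t<j\}}$. The indicators are predictable and sum to at most $j-1$. By Hoeffding's lemma, $Ee^{aM}\le e^{a^2(j-1)/8}$ for all real $a$, so $EM^4\le C(j-1)^2$. If the $j$-th visit to $c$ occurs, then $e_t=-M/(j-1)$ at that visit. By Cauchy--Schwarz, its expected contribution to $\sum_te_t^2$ is at most $(C/j)\Pr\{N_c\ge j\}^{1/2}$. This bound also holds for $j=1$. Summing over the visits in each epoch and then over $c$, and using Cauchy--Schwarz again,
$$E\sum_tw_t^2e_t^2\le C\sum_i\omega_i^2\sum_c\Pr\{N_c\ge2^i\}^{1/2}\le CK\sum_i\omega_i^2\pi_i^{1/2}.$$

Finally, $\sum_i\omega_i^2\pi_i^{1/2}\le C\Gamma$. Indeed, the terms with $2^i\le\nu$ and those with $2^i\ge n/K$ are dominated by geometric series, and at most $C\Gamma$ terms remain. Together with (\ref{eq:Q2}) and $\pi_i\le\pi_i^{1/2}$, this proves (\ref{eq:Q}).

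Let $\alpha'=\alpha/(3\ell)$. By Hoeffding's lemma, $E\exp(-\lambda U-\lambda^2Q/8)\le1$. Apply Markov's inequality to this variable and to $Q$. Outside an event of probability $2\alpha'$, we obtain
\begin{equation}\label{eq:U}
U-\frac{\lambda Q}4\ge-\frac{3\lambda Q}8-\frac{\log(1/\alpha')}\lambda\ge-\frac{CK^{2/3}\Gamma}{\alpha'}.
\end{equation}

\medskip\noindent
{\em Step 4: The null parameters.}
Let $Z_t'=\theta_t+2\xi_t$. Then
$$S(\mu)+4H(\mu)=\sum_tw_t\big(Z_t'-\mu(g_t)\big)^2-4\sum_tw_t\xi_t^2.$$
Let $\Omega_t$ be the total weight of the times $s\le t$ with $g_s=g_t$. Let $a_t$ be the weighted average of $Z_s'$ over the times $s<t$ with $g_s=g_t$, or 0 if there are none. The update formula for a weighted residual sum of squares gives
$$\min_\mu\sum_tw_t\big(Z_t'-\mu(g_t)\big)^2=\sum_tw_t'(Z_t'-a_t)^2,\qquad w_t'=w_t-w_t^2/\Omega_t\in[0,1].$$
Writing $v_t=\theta_t-a_t$, which is predictable, and using $\xi_t^2\le1$, we get for every $\mu$
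$$S(\mu)+4H(\mu)\ge\sum_tw_t'\big(v_t^2+4v_t\xi_t\big)-4\sum_tw_t^2/\Omega_t.$$
By Hoeffding's lemma, $E\exp\{-\frac12\sum_tw_t'(v_t^2+4v_t\xi_t)\}\le1$. So the first sum is at least $-2\log(1/\alpha')$, outside an event of probability $\alpha'$.

For the second sum, (\ref{eq:weight}) gives $\Omega_t\ge\nu w_t^2/4$. Thus $w_t^2/\Omega_t\le w_tf(\Omega_t)$, where $f(x)=\min\{2(x\nu)^{-1/2},1/x\}$ is decreasing. An output context that is visited $n_g$ times therefore contributes at most
$$\int_0^{n_g}f(x)\,dx\le4+\log(1+n_g/\nu).$$
By concavity of the logarithm, outside the same event and for every $\mu$,
\begin{equation}\label{eq:H}
S(\mu)+4H(\mu)\ge-2\log(1/\alpha')-4G\Big[4+\log\Big(1+\frac n{G\nu}\Big)\Big].
\end{equation}

\medskip\noindent
{\em Step 5: Conclusion.}
Substitute (\ref{eq:beta}), (\ref{eq:U}) and (\ref{eq:H}) into (\ref{eq:decomp}). With probability at least $1-\alpha$, for all $y$ simultaneously,
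$$K^{2/3}\min_\mu T_y(\mu)\ge\frac{\Lambda_y}{32}-C(\ell,\alpha)\Big[\frac K\nu+K^{2/3}\Gamma+G\log\Big(2+\frac n{G\nu}\Big)\Big].$$
The test rejects as soon as the left side reaches $K^{2/3}\log(\ell/\alpha)$ for some $y$. The result follows. \qed

\subsection{Proof of Proposition \ref{prop:hide}}

Split $A$ into a set $A_0$ of size $\lfloor m/2\rfloor$ and its complement $A_1$, and fix $a_0\in A_0$ and $a_1\in A_1$.

For a list of outputs, let $L_\pm=\prod(1\pm\eta\chi(y))$ and $S=\sum\chi(y)$, where the product and the sum run over the list. Then
\begin{equation}\label{eq:tanh}
\frac{|L_+-L_-|}{L_++L_-}=\tanh\big(|S|\operatorname{artanh}\eta\big)\le\sqrt2\,\eta|S|,
\end{equation}
since $\operatorname{artanh}\eta\le\sqrt2\,\eta$ for $\eta\le1/2$.

\subsubsection{Proof of $(i)$}

{\em Step 1: Addresses.}
We construct a set $\mathcal U\subset A^k$ with $|\mathcal U|\ge m^k/(24(k+1))$ and the following property. In any concatenation of words from $\mathcal U\times A$, a window of length $k+1$ can belong to $\mathcal U\times A_1$ only if it is aligned with one of those words.

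The {\em pattern} of a word is the binary string recording whether each symbol is in $A_0$ or in $A_1$. Let $p=|A_0|/m\in[1/3,1/2]$, and let $j$ be the least integer with $p^j\le1/(2(k+1))$. Then $p^j\ge1/(6(k+1))$.

If $k\le j$, take $\mathcal U=A_0^k$. Symbols of $A_1$ then occur only at the ends of words, and $|\mathcal U|/m^k\ge p^j$. If $k>j$, let $\mathcal U$ consist of the words with pattern $0^j1v$, where $v$ contains no run of $j$ zeros. In a concatenation, the pattern $0^j1$ then occurs only at the beginnings of words. Moreover, $|\mathcal U|/m^k\ge p^j(1-p)(1-kp^j)\ge p^j/4$.

\medskip\noindent
{\em Step 2: The systems.}
Call the contexts in $\mathcal U\times A_1\times B^k$ {\em marked}. Their number $K_1$ satisfies
$$\max\{G,\,K/(48(k+1))\}\le K_1\le K.$$
Draw independent uniform signs $\sigma_c$. Set $\theta(c)=\eta\sigma_c$ on marked contexts and $\theta(c)=0$ elsewhere. Let
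$$h=\max\big\{1,\lfloor K_1^{-2/3}\eta^{-2}\rfloor\big\},\qquad N=\big\lfloor K_1\sqrt h/(100\eta)\big\rfloor.$$
Then $h\eta^2\le1$. For small $\eta_0$, the integer $N$ satisfies the stated bounds and $N\ge100G$.

The initial inputs are the last $k$ symbols of a fixed word in $\mathcal U\times A$, and the initial outputs are fixed. All marked contexts are initially {\em alive}. The input runs $N$ rounds of length $k+1$, and sends $a_0$ at all later times.

In each round it draws $(u,x)$ uniformly from $\mathcal U\times A_1$ and sends $u$. By Step~1, the $k$ resulting outputs are independent and uniform. They form an output context $g$, and the marked context $c=(u,x,g)$ is uniformly distributed. A fair coin is now tossed. If it shows heads, we say that $c$ receives an {\em offer}. If $c$ receives an offer and is alive, the input sends $x$, so that $c$ is used. In all other cases it sends $a_0$.

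The uses of each $c$ are divided into consecutive blocks of $h$. When a block is complete, let $L_\pm$ be computed from its $h$ outputs. The context stays alive with probability
$$\min\{L_+,L_-\}/L_{\sigma_c},$$
and otherwise it is never used again.

The drawn contexts and the coins form an i.i.d.\ sequence, independent of the signs. We may generate in advance, and independently of that sequence, the outputs and survival decisions for the successive uses of every marked context.

\medskip\noindent
{\em Step 3: Indistinguishability.}
Consider an observer who sees the data, the drawn contexts, the coins, and which contexts are alive. For this observer, the likelihood of the signs factorizes over contexts. A block that $c$ has survived contributes a factor proportional to
$$L_{\sigma_c}\cdot\min\{L_+,L_-\}/L_{\sigma_c}=\min\{L_+,L_-\},$$
which does not depend on $\sigma_c$. So when $c$ is about to be used, only its current incomplete block is informative about $\sigma_c$. By (\ref{eq:tanh}), the posterior mean of $\theta(c)$ is at most $\sqrt2\,\eta^2|S|$ in absolute value, where $S$ is the sum of $\chi$ over that block.

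Given the signs and the sequence of offers, the pre-generated value of $S$ at any offer is a sum of at most $h-1$ independent terms. These are bounded by 1 and have means at most $\eta$ in absolute value. Hence
$$ES^2\le(h-1)+(h-1)^2\eta^2\le2(h-1).$$

Let $P$ be the law of the observations under the mixture. Let $P_0$ be the null system with uniform outputs, in which each input has the same conditional law given the observed past as under $P$. (On histories of $P$-probability zero, this law is arbitrary.) In the chain rule for $D(P\|P_0)$, the input terms vanish. Also, the divergence of $(1+a\chi)/\ell$ from the uniform law is at most $a^2$. By Jensen's inequality we may condition on the information of the observer above, and so
$$D(P\|P_0)\le\sum_tE\Big[E\big(\theta(C_t)\,\big|\,X_{-k+1}^t,Y_{-k+1}^{t-1}\big)^2\Big]\le4\eta^4N(h-1).$$
This is zero if $h=1$. If $h>1$, it is at most $K_1(\eta\sqrt h)^3/25\le1/25$. By Pinsker's inequality, $\|P-P_0\|\le1/4$.

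\medskip\noindent
{\em Step 4: Discordant pairs.}
For either sign, the probability of not surviving a block is the total variation distance between the two possible laws of its $h$ outputs. The divergence between these laws is $4h\eta\operatorname{artanh}(\eta)/\ell\le4h\eta^2$, so this probability is at most $2\eta\sqrt h$.

The $i$-th offer to a context is preceded by at most $(i-1)/h$ complete blocks. It is therefore unused with probability at most $2\eta(i-1)/\sqrt h$. If $O_c$ is the number of offers to $c$, the expected number of unused offers is at most
$$\frac\eta{\sqrt h}\,E\sum_cO_c(O_c-1)\le\frac{\eta N^2}{4K_1\sqrt h}\le\frac N{400}.$$

Among the rounds that produce the output context $g$, let $n_g^+$ and $n_g^-$ count heads and tails. A used offer and a tail with the same $g$ give a discordant pair. Let $\Pi$ be the largest number of disjoint pairs of this kind. Then $\Pi\le N/2$, and $\Pi$ is at least
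$$\sum_g\min\{n_g^+,n_g^-\}=\frac N2-\frac12\sum_g|n_g^+-n_g^-|$$
minus the number of unused offers. Since $E\sum_g|n_g^+-n_g^-|\le\sqrt{GN}\le N/10$, we have $E(N/2-\Pi)\le N/16$. By Markov's inequality, $\Pi\ge N/4$ with probability at least $3/4$. \qed

\subsubsection{Proof of $(ii)$}

{\em Step 1: The systems.}
Let $h=\lfloor10^{-4}\eta^{-2}\rfloor$ and $N=Gh$. Draw independent uniform signs $\sigma_g$, $g\in B^k$. Set $\theta(C_t)=\eta\sigma_{g_t}$ if $X_t\in A_0$, and $\theta(C_t)=-\eta\sigma_{g_t}$ if $X_t\in A_1$. The initial outputs are independent and uniform, and the input is $a_0$ up to time $N$.

At time $N$, let $L_{g,\pm}$ and $S_g$ be computed from the outputs at the times $1\le t\le N$ with $g_t=g$. Independently for each $g$, the input sets $F_g=1$ with probability
$$\min\{L_{g,+},L_{g,-}\}/L_{g,\sigma_g},$$
and $F_g=0$ otherwise. At every later time it sends $a_1$ if $F_{g_t}=1$, and $a_0$ if $F_{g_t}=0$. The later outputs are thus governed by the signs $\sigma_g'=(-1)^{F_g}\sigma_g$.

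\medskip\noindent
{\em Step 2: Indistinguishability.}
The joint probability of $(\sigma,Y_{-k+1}^N,F)$ is a constant times
$$\prod_{g:F_g=1}\min\{L_{g,+},L_{g,-}\}\prod_{g:F_g=0}\big(L_{g,\sigma_g}-\min\{L_{g,+},L_{g,-}\}\big).$$
This expression does not involve the signs with $F_g=1$. Hence $(\sigma',Y_{-k+1}^N,F)$ has the same law as $(\sigma,Y_{-k+1}^N,F)$.

Consider the mixture of null systems in which the input follows the same rule, but $\theta(C_t)=\eta\sigma_{g_t}$ regardless of the input. It agrees with our mixture up to time $N$, including the choice of $F$, and its later outputs are governed by $\sigma$ in place of $\sigma'$. So the two laws of the observations are identical.

\medskip\noindent
{\em Step 3: Discordant pairs.}
Let $n_g$ and $n_g'$ be the numbers of visits to $g$ during $[1,N]$ and $[N+1,2N]$. There are at least
$$\Pi=\sum_gF_g\min\{n_g,n_g',h\}$$
disjoint discordant pairs, and $\Pi\le N$.

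Given the earlier outputs, each output letter has probability between $(1-\eta)/\ell$ and $(1+\eta)/\ell$. Since $k\eta\le1/2$, the conditional probability of $\{g_t=g\}$ given the outputs up to time $t-k-1$ differs from $1/G$ by at most $2k\eta/G$. Subtract these conditional probabilities from the indicators of $\{g_t=g\}$. Within each residue class of $t$ modulo $k+1$, the differences are orthogonal and have variance at most $2/G$. Consequently $En_g\le2h$, and
$$E|n_g-h|\le2k\eta h+\sqrt{2(k+1)h}.$$
The same bound holds for $n_g'$.

By Step~2, the conditional probability of $F_g=0$ given $Y_{-k+1}^N$ is the left side of (\ref{eq:tanh}), computed for $g$. Splitting $S_g$ into its martingale part and its drift gives $E|S_g|\le\sqrt{2h}+2\eta h$. Hence $\Pr\{F_g=0\}\le\sqrt2\,\eta E|S_g|\le0.03$. It follows that
$$E(N-\Pi)\le N\Big(0.03+4k\eta+2\sqrt{2(k+1)/h}\Big)\le N/8,$$
provided $\eta\le\eta_0/(k+1)$ and $\eta_0$ is small enough. By Markov's inequality, $\Pi\ge N/2$ with probability at least $3/4$. \qed

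\end{document}
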